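\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{{\mathbb Z}}
\def\T{{\mathcal T}}

\begin{document}

\title{A short proof of an exponential bound\\ for flows in the group connectivity setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $G=(V,E)$ be an oriented 3-edge-connected graph, let $\Gamma$ be an abelian group of order
  at least 6, and forbid one element of $\Gamma$ on each edge. A theorem of Jaeger, Linial, Payan,
  and Tarsi says that some flow misses all of the forbidden values. DeVos, Langhede, Mohar, and
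  \v{S}\'amal showed that the number of such flows is exponential in $\ell=|E|-|V|$ when
  $|\Gamma|\ge 8$, and is at least $2^{\sqrt{\ell}/\log\ell}$ when $\Gamma=\Z_6$ and $\ell\ge 11$.

  We prove both of these bounds, in a stronger form, by one induction and one double count.
  For $\Z_6$ the argument gives $2^{\ell/2}$ flows. Adding a standard polynomial estimate for
  $\Z_7$, we confirm the conjecture of DeVos et al.\ that the number is exponential for every
  group of order at least 6.
\end{abstract}

\paragraph{Keywords:}{nowhere-zero flow; group connectivity; counting}
\paragraph{MSC:}{05C21; 05C30}

\section{Introduction}

All graphs and groups here are finite, and loops and parallel edges are allowed. For a set $X$ of
vertices of a graph $G$, we write $G[X]$ for the induced subgraph, $e_G(X)$ for its number of edges,
and $d_G(X)$ for the number of edges with exactly one end in $X$. Spanning trees are identified with
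their edge-sets, and logarithms are to base 2.

Let $G=(V,E)$ be an oriented graph and $\Gamma$ an additive abelian group. A function
$\phi:E\to\Gamma$ is a \emph{flow} if at each vertex the values on the entering edges and the values
on the leaving edges have the same sum. It \emph{avoids} a function $f:E\to\Gamma$ if
$\phi(e)\ne f(e)$ for all $e\in E$. We denote the number of flows avoiding $f$ by $N(G,f)$.

The flows avoiding the zero function are Tutte's nowhere-zero flows \cite{Tutte}. Seymour \cite{S}
proved that every 2-edge-connected graph has one in $\Z_6$. With one more unit of connectivity,
any function can be avoided.

\begin{theorem}[Jaeger, Linial, Payan, and Tarsi \cite{JLPT}]
\label{jlpt}
  If $G=(V,E)$ is oriented and 3-edge-connected and $|\Gamma|\ge6$, then $G$ is
  \emph{$\Gamma$-connected}, that is, $N(G,f)\ge1$ for every $f:E\to\Gamma$.
\end{theorem}

For cyclic groups, Jafari \cite{Jafari} has recently found a different route to this existence
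statement, through fractional packings of spanning trees. Our concern is with counting.
Dvo\v{r}\'ak, Mohar, and \v{S}\'amal \cite{DMS} found exponentially many nowhere-zero $\Z_6$-flows,
and DeVos, Langhede, Mohar, and \v{S}\'amal \cite{DLMS} took up the case of an arbitrary $f$.
To state their results, we associate with a group of order $k\ge6$ the number
\[
  q=\begin{cases} k-4 & \text{if $k$ is even,}\\ k-6 & \text{if $k$ is odd.}\end{cases}
\]

\begin{theorem}[DeVos, Langhede, Mohar, and \v{S}\'amal \cite{DLMS}]
\label{old}
  Let $G=(V,E)$ be oriented and 3-edge-connected, put $\ell=|E|-|V|$, and let $f:E\to\Gamma$, where
  $|\Gamma|=k\ge6$.
  \begin{enumerate}
    \item $N(G,f)\ge\frac12(q/2)^{\ell}$.
    \item If $\Gamma=\Z_6$ and $\ell\ge11$, then $N(G,f)\ge2^{\sqrt{\ell}/\log\ell}$.
  \end{enumerate}
\end{theorem}

The first bound grows exponentially only for $k\ge8$. The second takes up most of \cite{DLMS} and
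rests on a study of peripheral paths and cycles. The same paper proposes that the two smallest groups
are no exception.

\begin{conjecture}[\cite{DLMS}]
\label{conj}
  There is a constant $c>1$ such that $N(G,f)\ge c^{|V|}$ whenever $G=(V,E)$ is oriented and
  3-edge-connected, $|\Gamma|\ge6$, and $f:E\to\Gamma$.
\end{conjecture}

The graph with one vertex and no edge satisfies Theorem~\ref{old} trivially and must be left out of
Conjecture~\ref{conj}. From now on a 3-edge-connected graph is assumed to have an edge, so that
$\ell\ge0$. Our main result is the following.

\begin{theorem}
\label{main}
  Let $G=(V,E)$ be oriented and 3-edge-connected, put $\ell=|E|-|V|$, and let $\Gamma$ be an abelian
  group of order $k\ge6$. Then every $f:E\to\Gamma$ satisfies
  \[ N(G,f)\ge\bigl(q/\sqrt2\bigr)^{\ell}. \]
  In particular, $N(G,f)\ge2^{\ell/2}$ when $\Gamma=\Z_6$.
\end{theorem}

This contains both parts of Theorem~\ref{old}, since $\ell/2\ge\sqrt{\ell}/\log\ell$ for $\ell\ge4$.
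For $f=0$ it also improves on the $2^{\ell/3}$ nowhere-zero $\Z_6$-flows found in \cite{DLMS}.
The bound is exponential for every $k\neq 7$. The group $\Z_7$ is the additive group of a field, and
there a single flow leads to many.

\begin{theorem}
\label{seven}
  With $G$ and $\ell$ as above, $N(G,f)\ge7^{\ell/2}$ for every $f:E\to\Z_7$.
\end{theorem}

If $|V|\ge2$ then $\ell\ge|V|/2$, and if $|V|=1$ then $N(G,f)\ge5$. So Theorems~\ref{main}
and~\ref{seven} establish Conjecture~\ref{conj} with $c=2^{1/4}$.

Our proofs are self-contained, and do not assume Seymour's theorem or Theorem~\ref{jlpt}, but the
framework is inherited. Seymour \cite{S} split a cubic graph into a spanning tree and a so-called
2-base. Jaeger et al.\ \cite{JLPT} obtained such a splitting by induction on cubic graphs with one
vertex deleted, and we follow their approach. The method of \cite{JLPT} also underlies the way we
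turn a tree into flows, which we take in the form given in \cite[Section~5]{DLMS}. From
\cite[Sections~7 and~8]{DLMS} comes the plan of producing many trees, by multiplying across
3-edge-cuts and branching otherwise, and of gaining a factor of 2 from each non-tree edge that is
already safe.

What we add is Lemma~\ref{trees}. One of the inductive reductions can be made in two symmetric ways,
and these never lead to the same tree. The resulting family of trees is exponentially large, and a
set with $j$ more edges than a spanning tree contains at most $2^j$ of its members. This matches the
gain from $j$ safe edges exactly, so the flows can be counted directly. No peripheral paths or cycles
are needed, and $\Z_6$ requires no separate treatment.

The paper has the following plan. Section~\ref{sec:cubic} reduces Theorem~\ref{main} to cubic graphs.
Section~\ref{sec:trees} constructs the trees, and Section~\ref{sec:flows} uses them to finish the
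proof. Theorem~\ref{seven} is proved in Section~\ref{sec:seven}, and we end with two questions.

\section{Reduction to cubic graphs}
\label{sec:cubic}

The reduction is a standard one (compare \cite[Lemma~2.1]{DLMS}); we include a proof for completeness.

\begin{lemma}
\label{cubic}
  If Theorem~\ref{main} holds for cubic graphs, then it holds for all graphs.
\end{lemma}

\begin{proof}
  If $|V|=1$, then $N(G,f)=(k-1)^{\ell+1}$ and we are done. Let $|V|\ge2$. Deleting a loop lowers
  $\ell$ by one and divides $N(G,f)$ by $k-1\ge q/\sqrt2$, so we may suppose that $G$ is loopless.
  We use induction on $\sum_{v\in V}(\deg(v)-3)$, which is zero only when $G$ is cubic.

  Let $v$ have degree at least 4, let $e=vu$ be an edge, and write $d=d_G$. Call a set
  $X\subseteq V\setminus\{v\}$ \emph{small} if $u\in X$ and $d(X)=3$. The inequality
  $d(X\cup X')\le d(X)+d(X')-d(X\cap X')$ shows that a union of two small sets is small. Hence at most
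  three edges join $v$ to the union of all small sets, and $e$ is among them if this union is nonempty.
  So there is an edge $e'=vu'$ other than $e$ such that $u'$ lies in no small set. Form $G'$ by moving
  the ends of $e$ and $e'$ from $v$ to a new vertex $v'$ and adding an edge $vv'$.

  A cut of $G'$ that does not separate $v$ from $v'$ is a cut of $G$. Any other cut has a side
  $Y\cup\{v'\}$ with $Y\subseteq V\setminus\{v\}$. Its size is $d(Y)+3-2j$, where $j$ of the edges
  $e,e'$ have an end in $Y$. This is at least 3: if $j=1$ then $d(Y)\ge3$, and if $j=2$ then $Y$
  contains $u$ and is not small, so $d(Y)\ge4$. Thus $G'$ is loopless and 3-edge-connected, with the
  same $\ell$ and a smaller value of the induction parameter. Extend $f$ arbitrarily to $G'$. A flow of
  $G'$ restricts to a flow of $G$, and this restriction determines the value on $vv'$. Therefore
  $N(G,f)\ge N(G',f)$, and induction applies.
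\end{proof}

\section{Many good trees}
\label{sec:trees}

For a set $X$ of vertices of a graph $H$, put $\sigma_H(X)=3|X|-2e_H(X)$. If $H$ is an induced
subgraph of a cubic graph $G$, this is just $d_G(X)$.

\begin{definition}
  A graph $H$ of maximum degree at most 3 is \emph{tight} if $\sigma_H(X)\ge3$ for every nonempty
  $X\subseteq V(H)$, with equality for $X=V(H)$. In this case $H$ has $2\mu+1$ vertices and $3\mu$
  edges for some integer $\mu\ge0$, called its \emph{rank}.
\end{definition}

Deleting any vertex from a 3-edge-connected cubic graph leaves a tight graph.

\begin{observation}
\label{basic}
  A tight graph is simple and connected. If its rank is positive, then its minimum degree equals 2.
\end{observation}

\begin{proof}
  Let $H=(V,E)$ be tight. A loop or a pair of parallel edges would give a set $X$ with
  $\sigma_H(X)\le2$. Since $\sigma_H(V)$ is the sum of the values of $\sigma_H$ on the components, there
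  is only one component. If $|V|>1$, then $3\le\sigma_H(V\setminus\{v\})=2\deg(v)$ for each vertex $v$.
  Finally, the degrees add up to $3|V|-3$, so they are not all 3.
\end{proof}

\begin{definition}
  A spanning tree $T$ of a tight graph of rank $\mu$ is \emph{good} if there is a list of cycles
  $C_1,\dots,C_\mu$ in which each $C_i$ has exactly two edges of $T$ that lie on none of
  $C_1,\dots,C_{i-1}$. We call this list a \emph{witness} for $T$.
\end{definition}

As $|T|=2\mu$, the cycles of a witness cover $T$. In Seymour's terminology, the complement of a good
tree is a 2-base. The next lemma is the heart of the proof. The set $U$ is there only for the sake
of the induction.

\begin{lemma}
\label{trees}
  Let $H=(V,E)$ be a tight graph of rank $\mu$, and let $U$ be empty or consist of one vertex of
  degree 2. Then $H$ has a family $\T$ of good trees such that
  \begin{enumerate}[label=(\roman*)]
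    \item every member of $\T$ contains all edges incident with $U$;
    \item $|\T|\ge2^{(\mu-|U|)/2}$;
    \item every set $A\subseteq E$ contains at most $2^{|A|-2\mu}$ members of $\T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $\mu$. For $\mu=0$ take $\T=\{\emptyset\}$. For $\mu=1$ the graph is a triangle,
  and its three spanning trees are good. Take two of them if $U$ is empty, and otherwise take the one
  that satisfies (i). Now let $\mu\ge2$.

  \medskip\noindent\emph{Case 1: some $Y\subseteq V$ with $1<|Y|<|V|$ has $\sigma_H(Y)=3$.}

  \smallskip
  Let $H_1=H[Y]$, and obtain $H_2$ from $H$ by deleting the edges of $H_1$ and identifying $Y$ to a
  vertex $y$. Clearly $H_1$ is tight. So is $H_2$, because $\deg(y)\le\sigma_H(Y)=3$ and the value of
  $\sigma_{H_2}$ on any set equals the value of $\sigma_H$ on its preimage in $V$. The edge-sets of
  $H_1$ and $H_2$ partition $E$, so their ranks $\mu_1,\mu_2\ge1$ add up to $\mu$. If $U=\{z\}$, then $z$
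  is a vertex of exactly one $H_i$, and both of its edges belong to that graph (by
  Observation~\ref{basic} when $i=1$).

  Apply induction to $H_1$ and $H_2$, using $U$ for one of them (the one containing $z$, if $U=\{z\}$)
  and $\emptyset$ for the other. Let $\T$ consist of all unions $T_1\cup T_2$ with one tree from each
  family. Such a union is a spanning tree of $H$. To get a witness, list the cycles for $T_1$ and then
  the cycles for $T_2$, closing up each cycle through $y$ with a path in $H_1$. Property (i) is
  inherited, and (ii) and (iii) follow by multiplying the bounds for $H_1$ and $H_2$.

  \medskip\noindent\emph{Case 2: $\sigma_H(Y)\ge4$ whenever $1<|Y|<|V|$.}

  \smallskip
  Let $z$ be a vertex of degree 2, taken from $U$ if $U\ne\emptyset$, and let $z_1,z_2$ be its
  neighbors. They are nonadjacent, since a triangle has $\sigma_H=3$. Each has degree 3, since
  $\deg(z_i)=2$ would give $\sigma_H(V\setminus\{z,z_i\})=3$.

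  Let $w,w'$ be the other two neighbors of $z_2$. Form $H'$ from $H$ by deleting $z$ and replacing the
  path $wz_2w'$ by an edge $b=ww'$. This graph has $2\mu-1$ vertices and $3\mu-3$ edges. If
  $X\subseteq V(H')$ contains both $w$ and $w'$, then $\sigma_{H'}(X)=\sigma_H(X\cup\{z_2\})-1\ge3$,
  and for all other $X$ we have $\sigma_{H'}(X)=\sigma_H(X)$. So $H'$ is tight of rank $\mu-1$. The
  vertex $z_1$ has degree 2 in $H'$ and is not an end of $b$. Let $\T'$ be the family given by
  induction for $H'$ and $\{z_1\}$.

  We extend each $T'\in\T'$ to a spanning tree $T$ of $H$. If $b\notin T'$, put
  \[ T=T'\cup\{zz_1,\,zz_2\}. \]
  If $b\in T'$, let $u$ be the end of $b$ that is separated from $z_1$ in $T'\setminus\{b\}$, and put
  \[ T=(T'\setminus\{b\})\cup\{zz_1,\,zz_2,\,z_2u\}, \]
  so that the path $z_1zz_2u$ joins the two components of $T'\setminus\{b\}$. The path $wz_2w'$ has one
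  edge in $T$ if $b\in T'$, and none otherwise. Hence $T$ determines $T'$. For the same reason, we get
  a witness for $T$ from a witness for $T'$ by replacing $b$ with $wz_2w'$ throughout and appending
  a cycle through $z$. Such a cycle exists because $H-z$, a subdivision of $H'$, is connected.

  Let $\T_1$ be the family of these trees $T$. It has at least $2^{(\mu-2)/2}$ members, and each of
  them contains both edges at $z$. Call a vertex \emph{full} in an edge-set if the set contains three
  edges at that vertex. By (i) for $\T'$ and the construction,
  \begin{equation}
  \label{full}
    \text{in every member of $\T_1$, the vertex $z_1$ is full and $z_2$ is not.}
  \end{equation}
  Construct $\T_2$ in the same way with $z_1$ and $z_2$ interchanged. By (\ref{full}) the two families
  are disjoint, so $\T=\T_1\cup\T_2$ has at least $2^{\mu/2}$ members. This gives (i) and (ii).

  For (iii), we may assume that $A$ contains both edges at $z$. Let $A'\subseteq E(H')$ consist of the
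  edges of $A$ incident with neither $z$ nor $z_2$, together with $b$ if $A$ contains $z_2w$ or $z_2w'$.
  Then $T\subseteq A$ implies $T'\subseteq A'$. Moreover $|A'|\le|A|-2$, and $|A'|=|A|-3$ if $z_2$ is
  full in $A$. By (iii) for $\T'$ and by (\ref{full}), the number of members of $\T_1$ contained in $A$ is
  \begin{itemize}
    \item at most $2^{|A|-2\mu}$ in all cases,
    \item at most $2^{|A|-2\mu-1}$ if $z_2$ is full in $A$, and
    \item zero if $z_1$ is not full in $A$.
  \end{itemize}
  The symmetric statements hold for $\T_2$. If $z_1$ and $z_2$ are both full in $A$, then each family
  contributes at most half of $2^{|A|-2\mu}$. Otherwise at most one family contributes at all.
  This proves (iii).
\end{proof}

\section{Many flows}
\label{sec:flows}

We now pass from trees to flows. An edge-set is \emph{even} if it has even degree at every vertex.
Recall that, given a spanning tree, every set of non-tree edges is the non-tree part of exactly one even
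set, namely the symmetric difference of its fundamental cycles. In particular, a tight graph of rank
$\mu$ has $2^\mu$ even sets.

\begin{lemma}
\label{count}
  If $H=(V,E)$ is an oriented tight graph of rank $\mu$ and $|\Gamma|=k\ge6$, then
  $N(H,f)\ge(q/\sqrt2)^{\mu}$ for every $f:E\to\Gamma$.
\end{lemma}

\begin{proof}
  Choose a nonzero $x\in\Gamma$, of order 2 if $k$ is even, and let $F=\{0,x,-x\}$. Then $q=k-2|F|$.
  An even set $C$ is an edge-disjoint union of cycles, so we may fix a flow $\nu_C$ that is $\pm x$ on
  $C$ and zero elsewhere. For a flow $\psi$, let
  \[ A(\psi)=\{e\in E\mid \psi(e)-f(e)\notin F\}. \]
  These edges are \emph{safe}: on them $\psi+\nu_C$ differs from $f$, whatever $C$ is. Take the family
  $\T$ from Lemma~\ref{trees} with $U=\emptyset$, and let $t(\psi)$ be the number of its members
  contained in $A(\psi)$.

  \medskip\noindent\emph{Claim 1: each $T\in\T$ is contained in $A(\psi)$ for at least $q^\mu$ flows $\psi$.}

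  \smallskip
  Let $C_1,\dots,C_\mu$ be a witness for $T$, and let $\psi$ send $a_i\in\Gamma$ around $C_i$ for each
  $i$. Choose these elements in the order $a_\mu,\dots,a_1$. On each of the two edges of $T$ that first
  appear in $C_i$, the value of $\psi$ is $\pm a_i$ plus a quantity depending only on
  $a_{i+1},\dots,a_\mu$. So at least $k-2|F|=q$ choices of $a_i$ make both edges safe. Two different
  sequences give different flows, as we see on these two edges for the largest $i$ at which the
  sequences differ.

  \medskip\noindent\emph{Claim 2: for each flow $\psi$, at least $t(\psi)$ even sets $C$ make
  $\psi+\nu_C$ avoid $f$.}

  \smallskip
  We may assume that $A(\psi)$ contains some $T\in\T$. The flow $\psi+\nu_C$ avoids $f$ provided that
  \[ C\setminus A(\psi)=\{e\in E\mid\psi(e)=f(e)\}. \]
  The right-hand side is disjoint from $A(\psi)$, so this condition prescribes $C$ on the non-tree edges
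  outside $A(\psi)$ and leaves the other $|A(\psi)|-2\mu$ non-tree edges free. It is therefore met by
  $2^{|A(\psi)|-2\mu}$ even sets. By Lemma~\ref{trees}(iii), this number is at least $t(\psi)$.

  \medskip
  Now count the pairs $(\psi,C)$ for which $\psi+\nu_C$ avoids $f$. Each even set $C$ is in exactly
  $N(H,f)$ such pairs. Claim~2, Claim~1, and Lemma~\ref{trees}(ii) give in turn
  \[ 2^\mu N(H,f)\;\ge\;\sum_\psi t(\psi)\;\ge\;|\T|\,q^\mu\;\ge\;2^{\mu/2}q^\mu. \qedhere \]
\end{proof}

All that remains is to put back the deleted vertex. We first recall the statement of Theorem~\ref{main}.

\begin{theorem*}
  Let $G=(V,E)$ be oriented and 3-edge-connected, put $\ell=|E|-|V|$, and let $\Gamma$ be an abelian
  group of order $k\ge6$. Then $N(G,f)\ge(q/\sqrt2)^{\ell}$ for every $f:E\to\Gamma$.
\end{theorem*}

\begin{proof}
  By Lemma~\ref{cubic} we may assume that $G$ is cubic, so $|V|=2\ell$. Choose a vertex $r$ with edges
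  $e_1,e_2,e_3$. Then $H=G-r$ is tight of rank $\ell-1$. Fix a value other than $f(e_1)$ on $e_1$.
  Conservation at $r$ now matches the $k$ values on $e_2$ bijectively with those on $e_3$, so at least
  $k-2$ of these assignments avoid $f$ on all three edges.

  Each such assignment extends to a flow $\phi_0$ of $G$, by sending the values of $e_1$ and $e_2$ around
  two cycles that use $e_3$ and are completed in the connected graph $H$. If $\psi$ is a flow of $H$
  avoiding $f-\phi_0$, extended by zero to $G$, then $\phi_0+\psi$ avoids $f$ and still has the assigned
  values at $r$. Lemma~\ref{count} now yields
  \[ N(G,f)\ge(k-2)\bigl(q/\sqrt2\bigr)^{\ell-1}\ge\bigl(q/\sqrt2\bigr)^{\ell}. \qedhere \]
\end{proof}

\section{Flows in $\Z_7$}
\label{sec:seven}

This section is needed only for Conjecture~\ref{conj}. The following well-known estimate is a consequence
of a theorem of Alon and F\"uredi \cite{AF}. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c \cite{BGGSZ}
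used that theorem to count group colorings of planar graphs, and we apply their idea to flows.

\begin{lemma}
\label{poly}
  Let $p$ be a prime. If a polynomial $P\in\Z_p[x_1,\dots,x_n]$ of degree at most $m$ is nonzero at some
  point of $\Z_p^n$, then it is nonzero at $p^{\,n-m/(p-1)}$ or more points.
\end{lemma}

\begin{proof}
  Using $x_i^p=x_i$, we may assume that all exponents in $P$ are less than $p$. Let
  $x_1^{a_1}\cdots x_n^{a_n}$ be its lexicographically largest monomial. At every point of
  $\Z_p^{n-1}$ where the coefficient of $x_1^{a_1}$ is nonzero, at most $a_1$ values of $x_1$ make $P$
  vanish. Induction on $n$ therefore gives at least $\prod_i(p-a_i)$ points where $P\ne0$. Finally,
  $p-a\ge p^{1-a/(p-1)}$ for $0\le a\le p-1$, since the right-hand side is convex in $a$ and equality
  holds at both ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
  The $\Z_7$-flows of $G$ form a vector space of dimension $\ell+1$. On this space,
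  $P(\phi)=\prod_{e\in E}(\phi(e)-f(e))$ is a polynomial of degree at most $|E|$ that is nonzero exactly
  at the flows avoiding $f$. By Theorem~\ref{main} there is at least one such flow. Either $|V|=1$ or all
  degrees are at least 3, and in both cases $|E|\le3\ell+3$. So Lemma~\ref{poly} gives
  $N(G,f)\ge7^{\ell+1-(3\ell+3)/6}\ge7^{\ell/2}$.
\end{proof}

\section{Open problems}

We do not know the true rate of growth. Start from $K_4$ and repeatedly replace a vertex by a triangle.
Each replacement raises $\ell$ by one and multiplies the number of nowhere-zero flows by $k-3$. So for
$\Z_6$ the best possible base of the exponential in $\ell$ lies between $\sqrt2$ and $3$. Is it equal to 3?

It would also be pleasant to have a version of Lemma~\ref{count} that gives an exponential bound for
$\Z_7$, so that one argument covers every group in Conjecture~\ref{conj}.

\begin{thebibliography}{9}

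\bibitem{AF}
N.~Alon and Z.~F\"uredi.
Covering the cube by affine hyperplanes.
\emph{European J. Combin.} 14 (1993), 79--83.

\bibitem{BGGSZ}
B.~Bosek, J.~Grytczuk, G.~Gutowski, O.~Serra, and M.~Zaj\k{a}c.
Graph polynomials and group coloring of graphs.
arXiv:2012.03230, 2020.

\bibitem{DLMS}
M.~DeVos, R.~Langhede, B.~Mohar, and R.~\v{S}\'amal.
Many flows in the group connectivity setting.
arXiv:2005.09767, 2020.

\bibitem{DMS}
Z.~Dvo\v{r}\'ak, B.~Mohar, and R.~\v{S}\'amal.
Exponentially many nowhere-zero $\Z_3$-, $\Z_4$-, and $\Z_6$-flows.
\emph{Combinatorica} 39 (2019), 1237--1253.

\bibitem{JLPT}
F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi.
Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties.
\emph{J. Combin. Theory Ser. B} 56 (1992), 165--182.

\bibitem{Jafari}
A.~Jafari.
The modular Nash--Williams theorem.
arXiv:2610.07034, 2026.

\bibitem{S}
P.~D. Seymour.
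Nowhere-zero 6-flows.
\emph{J. Combin. Theory Ser. B} 30 (1981), 130--135.

\bibitem{Tutte}
W.~T. Tutte.
A contribution to the theory of chromatic polynomials.
\emph{Canad. J. Math.} 6 (1954), 80--91.

\end{thebibliography}

\end{document}
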